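# Universal scaling of the superfluid transition in bubble-trapped condensates of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultracold atoms can be confined on closed shells, where superfluidity is destroyed by the unbinding of vortex pairs. The finite-size theory of this transition has been restricted to round spheres and to lowest order in the vortex fugacity. Here we extend it, at two-loop order, to uniform shells of any shape with spherical topology. Every static superfluid response of such a shell follows the moment of inertia of a round sphere with an effective radius. We give this radius and the next correction explicitly. For a shell of size $R$ and vortex core size $\xi$, the transition is shifted by an amount of order $\ln^{-2}(R/\xi)$, but its width is of order $\ln^{-3}(R/\xi)$, and the superfluid density at its inflection point stays finite. The last two results replace the laws previously inferred from numerical data. Finally, two responses of a single bubble locate the bulk transition with an error of order $\ln^{-4}(R/\xi)$ and no fitted parameter.

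## I. Introduction

Close to a phase transition a many-body system forgets most of its microscopic details, but a finite sample still remembers its size and shape. This memory is unusually long at the Berezinskii-Kosterlitz-Thouless (BKT) transition [1], where the superfluid density of an infinite film disappears in a universal jump [2]. Finite-size corrections decay there only as inverse powers of the logarithm of the size. No realistic sample makes them negligible, so they have to be calculated.

Atoms confined on thin closed shells [3,4] offer a two-dimensional superfluid without edges. Following earlier studies of helium films and Coulomb gases on a sphere [5], Tononi, Pelster and Salasnich [6] derived the Kosterlitz-Nelson flow of a round shell. From its numerical solution they proposed two universal laws: the transition has relative width $c_1/\ln^2(c_2R/\xi)$, and the superfluid density at its inflection point vanishes as $R\to\infty$. To our knowledge this is still the most complete finite-size theory of shells. Real bubbles, however, are deformed. For deformed surfaces the energy and motion of a few vortices are known [7], while higher-order finite-size corrections are available for flat tori and cylinders [8–10].

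Here we obtain the finite-size laws of a shell of arbitrary shape. We first reduce each of its responses to a single function, the moment of inertia of a round sphere. We then derive the shift and the width of the transition, and find that both laws of Ref. [6] fail for large shells, even for the flow equations of that work. Finally, we show how to extract the bulk transition temperature from one bubble.

The results for the vortex gas rest on its standard renormalization and finite-size scaling theory [10,11], stated in Appendix B. They are controlled asymptotic expansions, not mathematical theorems about a microscopic Bose gas. The analysis of the equations of Ref. [6] does not need this input.

## II. Bubble-trapped superfluids of arbitrary shape

We consider a thin shell of uniform thickness and density $n$, lying on a smooth surface with the topology of a sphere. We keep its shape fixed and take $L=\ln(R/\xi)$ large. As in Ref. [6], the microscopic physics enters through the vortex fugacity $y_0$ and the bare stiffness $K_0=\hbar^2n_s^{(0)}/(mk_BT)$.

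The points of any such surface can be labelled by unit vectors $\mathbf n$ so that the line element is $e^{\sigma(\mathbf n)}|d\mathbf n|$. We introduce the distance

$$
d(\mathbf n,\mathbf n')=e^{[\sigma(\mathbf n)+\sigma(\mathbf n')]/2}\,|\mathbf n-\mathbf n'| . \tag{1}
$$

It does not depend on the labelling, because a Möbius map changes the two factors in compensating ways. On a round sphere it is the chord used in Ref. [6]. A neutral set of vortices with charges $q_i=\pm1$ has the weight (Appendix A)

$$
\prod_i \frac{y_0\,dA_i}{\xi^2}\;\prod_{i<j}\Big(\frac{d_{ij}}{\xi}\Big)^{2\pi K_0q_iq_j},\qquad d_{ij}>\xi . \tag{2}
$$

We define the superfluid density by the response to a weak tangential gauge field $\mathbf a$. The gradient part of $\mathbf a$ is absorbed by the phase, so we write $\mathbf a=\hat{\mathbf e}\times\nabla\psi$, with $\hat{\mathbf e}$ the normal. The free energy increases by $k_BT\,K[\psi]D/2$, where $D=\int|\nabla\psi|^2dA$ and

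$$
K[\psi]=\frac{\hbar^2n_s[\psi]}{mk_BT}=K_0-\frac{4\pi^2K_0^2}{D}\Big\langle\Big(\sum_iq_i\psi(\mathbf n_i)\Big)^2\Big\rangle . \tag{3}
$$

For a rotation, $\mathbf a$ is the tangential part of $m\boldsymbol\Omega\times\mathbf r/\hbar$, and $K[\psi]$ measures the nonclassical moment of inertia. On a round sphere we write $K_l$ for the response to a spherical harmonic of degree $l$. Rotation corresponds to $l=1$, and we use it as the reference:

$$
X[\psi]=\pi K[\psi]-2,\qquad X(R)=\pi K_1(R)-2,\qquad W(R)=-\frac{dX}{d\ln R}. \tag{4}
$$

Near the transition, $g=(X^2+W)^{1/2}$ is small, of order $1/L$. We drop corrections that vanish as a power of $\xi/R$.

## III. Universal scaling of the finite-size transition

### A. Dependence on the shape

Choose any reference radius $R$ comparable to the size of the shell. Our central result, derived in Appendices A and B, is

$$
X[\psi]=X-A(X;\psi)\,W+O(W^2). \tag{5}
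$$

The coefficient is purely geometric:

$$
\begin{aligned}
A(x;\psi)&=\int_0^\infty\frac{d\rho}{\rho}\Big(\frac{2R}{\rho}\Big)^{2x}\big[h_\psi(\rho)-\Theta(2R-\rho)\big],\\
h_\psi(\rho)&=\frac{1}{\pi D\rho^3}\iint dA\,dA'\,(\psi-\psi')^2\,\delta(d-\rho),
\end{aligned} \tag{6}
$$

where $\Theta$ is the step function. Neither $K_0$ nor $y_0$ appears, and the error is of order $g^4$. The reference function obeys

$$
\frac{dW}{d\ln R}=-2XW-\frac32W^2+O(g^5). \tag{7}
$$

The equations of Ref. [6] give the same form with $1$ in place of the two-loop coefficient $3/2$. The flow (7) conserves

$$
Q=W\Big(1-\frac32X\Big)-X^2+X^3+O(g^4). \tag{8}
$$

This invariant vanishes linearly at the bulk transition: $Q\simeq q\tau$, with $\tau=T/T_{\rm BKT}-1$ and $q>0$ nonuniversal.

The leading effect of the shape is an effective radius $R_\psi=R\,e^{A(0;\psi)}$. Expand $\psi=\sum\psi_{lm}Y_{lm}(\mathbf n)$, and let $w_l=l(l+1)\sum_m|\psi_{lm}|^2/D$, so that $\sum_lw_l=1$. Then

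$$
\ln R_\psi=\frac1D\int\sigma\,|\nabla\psi|^2dA+\sum_{l\ge1}w_l\,(1-H_l),\qquad H_l=\sum_{k=1}^{l}\frac1k . \tag{9}
$$

No smallness of the deformation is assumed. Choosing $R=R_\psi$ in Eq. (5) gives $X[\psi]=X(R_\psi)+O(XW,W^2)$. For $T\ge T_{\rm BKT}$ and small $g$, all shapes and probes therefore collapse on one curve:

$$
\ln\frac{R_\psi}{\xi_*}=\frac{1}{\sqrt Q}\,{\rm arccot}\frac{X[\psi]}{\sqrt Q}+\frac14\ln\big(X[\psi]^2+Q\big)-\frac{Q}{2\,(X[\psi]^2+Q)}+O(g). \tag{10}
$$

Here arccot takes values in $(0,\pi)$, and the microscopic length $\xi_*$ is the same for all shapes and probes.

The collapse is most accurate at the temperature $T_{\rm KN}$ where the response crosses the Kosterlitz-Nelson value $K=2/\pi$. Equation (10) gives

$$
\ln\frac{R_\psi}{\xi_*}=\frac{\pi}{2\sqrt Q}+\frac14\ln Q-\frac12+O(\sqrt Q),
$$

so that $dT_{\rm KN}/d\ln R_\psi\propto L^{-3}$. At the crossing, $X[\psi]-X(R_\psi)=O(W^2)$, which amounts to a change $O(L^{-2})$ of $\ln R_\psi$. Hence $T_{\rm KN}$ of any shell equals that of the sphere of radius $R_\psi$ up to $O(L^{-5})$. Any other choice of radius leaves an error of order $L^{-3}$.

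### B. Shift and width of the transition

The stiffness drops to zero when the bulk correlation length $\xi_c$ becomes comparable to $R$. In this window finite-size scaling gives [10]

$$
\frac{\pi K[\psi]}{2}=\Phi_\psi(s)+O(Q),\qquad s=\ln\frac{R}{\xi_c},\qquad \ln\frac{\xi_c}{\xi}=\frac{\pi}{\sqrt Q}+O(1), \tag{11}
$$

with a smooth universal profile $\Phi_\psi$ that falls from $1$ to $0$.

Following Ref. [6], let $T_{\rm in}$ be the inflection point where $n_s/n$ is steepest, and let the width $\Delta T$ be the inverse of the slope there. Bounded $s$ requires $Q\simeq\pi^2/L^2$, and then

$$
\frac{ds}{d\tau}\simeq\frac{\pi q}{2Q^{3/2}}\simeq\frac{qL^3}{2\pi^2}.
$$

With $\kappa_\psi=\max|\Phi_\psi'|$ and $f=2mk_BT_{\rm BKT}/(\pi\hbar^2n)$, we obtain

$$
\frac{T_{\rm in}-T_{\rm BKT}}{T_{\rm BKT}}\simeq\frac{\pi^2}{qL^2},\qquad
\frac{\Delta T}{T_{\rm BKT}}\simeq\frac{2\pi^2}{f\kappa_\psi\,qL^3},\qquad
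\frac{\Delta T}{T_{\rm in}-T_{\rm BKT}}\simeq\frac{2}{f\kappa_\psi L}. \tag{12}
$$

The condition $\xi_c\sim R$, invoked in Ref. [6] for the width, thus fixes the shift. The width is smaller by a further factor $1/L$. Moreover, a nonnegative decreasing function cannot vanish at its steepest point, so $n_s(T_{\rm in})$ has a nonzero limit. The two exponents have planar counterparts in the shift of the magnetization curve [12] and in the distance of the Fisher zeros from the real axis [13].

The upper side of the profile can be found without free parameters. Using Zamolodchikov's exact mass formula [14], we show in Appendix C that, for small $X[\psi]<0$,

$$
\frac{1}{X[\psi]}+\frac12\ln\big|X[\psi]\big|=\ln\Big(\sqrt{2\pi}\,e^{\gamma-3/4}\,\frac{R_\psi}{\xi_c}\Big)+O(X), \tag{13}
$$

where $\gamma$ is Euler's constant. Here $dX/ds\simeq-X^2$. The superfluid density therefore falls at a rate proportional to $L^3$ already in the weak-coupling regime, which by itself excludes a width of order $L^{-2}$.

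Inside the drop, the dependence on shape is controlled by a correlation inequality (Appendix C). At fixed $\xi_c$, increasing $\sigma$ anywhere can only lower the profile. The profile is thus monotonic, and it lies between those of two round spheres with radii $R_+=\max e^\sigma$ and $R_-=\min e^\sigma$:

$$
\sum_lw_l\,\Phi_l\big(\ln(R_+/\xi_c)\big)\le\Phi_\psi\le\sum_lw_l\,\Phi_l\big(\ln(R_-/\xi_c)\big). \tag{14}
$$

For the flow equations of Ref. [6] the whole calculation can be done exactly (Appendix D). They obey Eq. (12) with

$$
\kappa=\frac{2(z_*-1)}{z_*^2}\simeq0.407,\qquad \lim_{R\to\infty}\frac{mk_BT_{\rm in}}{\hbar^2n_s(T_{\rm in})}=\frac{\pi z_*}{2}\simeq5.52, \tag{15}
$$

where $z_*\simeq3.513$ solves $z-1=2\ln z$. The fit of Ref. [6] may interpolate a limited range of radii, but it is not the asymptotic law of those equations.

The numbers (15) should not be transferred to the full vortex gas, because the lowest-order flow is uncontrolled inside the drop. Above the transition it gives $K\propto R^{-4}$, while Appendix C shows that $K_l$ cannot decay faster than $R^{-2}$. We have not determined $\kappa_\psi$ for the full gas.

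## IV. Probing the transition

The responses $K[\psi]$ are equilibrium quantities. They can be obtained from the moment of inertia, from transverse current fluctuations, or from vortex positions through Eq. (3).

### A. Multipoles of a round bubble

On a sphere, Eq. (6) can be evaluated for every $l$. With $(x)_l=x(x+1)\cdots(x+l-1)$,

$$
A_l(x)=\frac1{2x}\left[1-\frac{x+(2+x)_l/(1-x)_{l-1}}{l(l+1)(1+x)}\right],\qquad A_l(0)=1-H_l . \tag{16}
$$

A bubble therefore has no single superfluid density, since the multipole $l$ probes the radius $Re^{1-H_l}$. Writing $X_l=\pi K_l-2$, we have in particular

$$
X_2-X_1=\frac{W}{2(1-X_1)}+O(W^2). \tag{17}
$$

The derivative $W$ can thus be measured without changing the radius. Inserting it in Eq. (8) gives

$$
Q=(X_2-X_1)(2-5X_1)-X_1^2+X_1^3+O(g^4),
$$

so the bulk transition occurs where

$$
X_2-X_1=\frac12X_1^2+\frac34X_1^3+O(X_1^4). \tag{18}
$$

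Since $Q\simeq q\tau$, this criterion locates $T_{\rm BKT}$ with an error $O(L^{-4})$, whereas $T_{\rm in}$ and $T_{\rm KN}$ miss it by order $L^{-2}$. Cancelling logarithms between observables is also the idea behind level spectroscopy of spin chains [15]. The price is precision: at $X_1=0.2$, the two stiffnesses differ by about $1\%$.

### B. Rotation of deformed bubbles

Consider a weakly deformed shell $r=R[1+\eta(\mathbf n)]$ rotating about the $z$ axis. To first order in $\eta$ we have $\sigma=\ln R+\eta$ and $w_1=1$, so Eq. (9) becomes

$$
\ln\frac{R_\psi}{R}=\frac{3}{8\pi}\int\eta\,\sin^2\theta\,d\Omega .
$$

For an ellipsoid with semiaxes $a_i$, we have $\eta=\sum_i(a_i/R-1)n_i^2$. The weighted averages of $n_x^2,n_y^2,n_z^2$ are $2/5,2/5,1/5$, and to first order

$$
R_\psi=(a_x^2a_y^2a_z)^{1/5}. \tag{19}
$$

The response of a prolate bubble to rotation about its long axis thus reaches $K=2/\pi$ at a higher temperature than its response about a short axis.

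For a strongly deformed surface of revolution, Eq. (9) reduces to quadratures. If $\varrho$ is the distance from the axis and $dl_m$ the meridian line element, then $\ln\tan(\theta/2)=\int dl_m/\varrho$, $e^\sigma=\varrho/\sin\theta$ and $d\psi\propto\varrho\,dl_m$. A long cylinder of radius $a$ has $R_\psi=ea/2$. In Appendix C this value provides an independent check against a Bethe-ansatz result.

## V. Conclusions

We have derived the finite-size BKT laws of uniform shells of arbitrary shape. Their responses are tied to the moment of inertia of a round sphere by Eq. (5), with an error of order $\ln^{-4}(R/\xi)$. The shift and the width of the transition scale with different powers of $\ln(R/\xi)$, and a single bubble suffices to find $T_{\rm BKT}$.

The central part of the profile $\Phi_\psi$ remains to be computed, and simulations are needed to assess the truncation errors at present bubble sizes. We have treated static responses only. We have also left out variations of the shell thickness, which make the local transition temperature nonuniform and add to the width.

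## Appendix A: Vortex pairs on a shell

### 1. Weight and response

The flow energy is conformally invariant [7]. It therefore equals the energy on the unit sphere with core radii $\xi e^{-\sigma_i}$. In units of $k_BT$, and apart from core energies, this is

$$
-2\pi K_0\sum_{i<j}q_iq_j\ln|\mathbf n_i-\mathbf n_j|+\pi K_0\sum_i\ln(e^{\sigma_i}/\xi).
$$

Neutrality gives $\sum_{j\ne i}q_iq_j=-1$, which turns this expression into Eq. (2). The gauge field replaces the phase gradient $\nabla\vartheta$ by $\nabla\vartheta-\mathbf a$. This adds $K_0D/2\pm2\pi K_0\sum_iq_i\psi(\mathbf n_i)$ to the energy, and expansion to second order gives Eq. (3).

With $x_0=\pi K_0-2$, the contribution of one pair is

$$
X[\psi]=x_0-4\pi^4K_0^2y_0^2\int_\xi^\infty\frac{d\rho}{\rho}\Big(\frac{\xi}{\rho}\Big)^{2x_0}h_\psi(\rho)+O(y_0^4). \tag{A1}
$$

In a stereographic coordinate with line element $\lambda|dz|$, one has $d=\sqrt{\lambda\lambda'}\,|z-z'|$. Expanding about the midpoint in $\delta=z-z'$ gives

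$$
d=\lambda|\delta|\,[1+O(\delta^2)],\qquad (\psi-\psi')^2=(\delta\cdot\partial\psi)^2+O(\delta^4),
$$

and the area element of the pair also has no linear correction. The angular average then gives $h_\psi=1+O(\rho^2/R^2)$. Hence Eq. (6) converges for $x<1$.

### 2. Round sphere

On a sphere, pairs at distance $\rho$ occupy the area $2\pi\rho\,d\rho$. With $t=\rho^2/4R^2\le1$, the addition theorem for spherical harmonics gives

$$
h_l=\frac{1-P_l(1-2t)}{l(l+1)\,t}.
$$

In particular $h_1=\Theta(2R-\rho)$, and Eq. (A1) yields

$$
W=4\pi^4K_0^2y_0^2\,(\xi/2R)^{2x_0}+O(y_0^4). \tag{A2}
$$

Subtracting the $l=1$ case from Eq. (A1), we find for any shell

$$
X[\psi]-X=-A(x_0;\psi)\,W+O(y_0^4). \tag{A3}
$$

For the multipoles, $A_l=\frac12\int_0^1t^{-1-x}(h_l-1)\,dt$. Rodrigues' formula gives

$$
\int_0^1t^{p-1}\big[1-P_l(1-2t)\big]dt=\frac1p\Big[1-\frac{(1-p)_l}{(1+p)_l}\Big],\qquad p>-1 .
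$$

Setting $p=-1-x$ yields Eq. (16) for $x<0$, and analyticity extends it to $x<1$. The fraction in Eq. (16) equals $1$ at $x=0$. Its derivative there is

$$
-1+(H_{l+1}-1)+H_{l-1}+\frac{1}{l(l+1)}=2(H_l-1),
$$

so $A_l(0)=1-H_l$. Such spectra of powers of the chord are classical in harmonic analysis [16].

### 3. Effective radius

By Eq. (6), as $\varepsilon\to0$,

$$
\ln\frac{2R_\psi}{\varepsilon}=\frac1{\pi D}\iint_{d>\varepsilon}\frac{(\psi-\psi')^2}{d^4}\,dA\,dA'+o(1). \tag{A4}
$$

Both $D$ and $dA\,dA'/d^4$ are independent of $\sigma$, so the shape enters only through the excluded region. For $\sigma=0$ the integral is diagonal in $l$ and equals $\ln(2/\varepsilon)+\sum_lw_l(1-H_l)$. For general $\sigma$, the excluded disc around $\mathbf n$ has radius $\varepsilon e^{-\sigma(\mathbf n)}$. This adds $\pi\sigma|\nabla\psi|^2$ to the inner integral, which gives Eq. (9).

On a long cylinder rotating about its axis, $\psi$ is the axial coordinate. Two points with axial separation $a\nu$ and angular separation $\varphi$ have $d^2=2a^2(\cosh\nu-\cos\varphi)$. We split Eq. (A4) at $|\nu|=\delta$, with $\varepsilon/a\ll\delta\ll1$. The outer region and the inner strip give, respectively,

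$$
\int_\delta^\infty\frac{\nu^2\cosh\nu}{\sinh^3\nu}\,d\nu=\frac32-\ln2\delta,\qquad
\frac1\pi\int_0^{2\pi}\cos^2\!\alpha\,\ln\frac{a\delta}{\varepsilon|\cos\alpha|}\,d\alpha=\ln\frac{2a\delta}{\varepsilon}-\frac12 .
$$

Their sum is $1+\ln(a/\varepsilon)$, so $R_\psi=ea/2$.

## Appendix B: Renormalization

We use the following planar results [10,11]. Near $\pi K=2$ the vortex gas is renormalizable with two couplings, which can be chosen to obey

$$
\frac{du}{d\ell}=-uv,\qquad \frac{dv}{d\ell}=-u^2\Big[1+\frac32v+O(v^3)\Big], \tag{B1}
$$

where $\ell$ is the logarithm of the scale. The coupling $u$ is proportional to the fugacity, and $v=\pi K-2$ on the line $u=0$. An observable without anomalous dimension is a function of $v$ and $u^2$ at the scale of the sample, with a regular expansion at weak coupling. On the side $v<0$, such observables and the correlation length are smooth across $Q=0$. This last property gives Eq. (11).

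Renormalization is local, so the same statements hold on a shell unless curvature allows new relevant or marginal terms. In the sine-Gordon form of the gas (Appendix C and Ref. [17]), the field has the symmetries $\phi\to-\phi$ and $\phi\to\phi+2\pi$. The lowest field-dependent terms, $(\nabla\phi)^2$ and $\cos\phi$, are already marginal. Multiplying them by a curvature therefore gives only power corrections. The probe enters as $\int\phi\,\nabla^2\psi$, and its lowest counterterm, $(\nabla^2\psi)^2$, has dimension four. Thus $K[\psi]$ needs no renormalization of its own.

It follows that $X=v+c(v)u^2+O(u^4)$. With $c_0=c(0)$, Eq. (B1) gives

$$
W=u^2\Big[1+\Big(\frac32+2c_0\Big)v+O(g^2)\Big],\qquad
\frac{dW}{d\ell}=-2vW-\Big(\frac32+2c_0\Big)W^2+O(g^5).
$$

Substituting $v=X-c_0W+O(g^3)$ cancels $c_0$ and gives Eq. (7). Differentiation confirms Eq. (8), which agrees with the invariant of Ref. [10].

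The map $(v,u^2)\mapsto(X,W)$ is invertible at weak coupling, and every response equals $v$ when $u=0$. Therefore

$$
X[\psi]=X-\tilde A(X;\psi)\,W+O(W^2),
$$

with coefficients that are independent of the bare parameters and of $R/\xi$. We may evaluate $\tilde A$ in the limit $y_0\to0$, where Eq. (A3) identifies it with $A$. This establishes Eq. (5).

Finally, solving Eq. (8) for $W$ gives $W=X^2+Q+\frac32QX+\frac12X^3+O(g^4)$. For $Q\ge0$,

$$
-\frac{d\ln R}{dX}=\frac1W=\frac{1}{X^2+Q}-\frac{X}{2(X^2+Q)}-\frac{QX}{(X^2+Q)^2}+O(1).
$$

Integration gives Eq. (10) for the sphere, the last term contributing a constant plus $O(g)$. Replacing $X(R_\psi)$ by $X[\psi]$ changes the right-hand side by $O(g^3)/W=O(g)$.

## Appendix C: The universal profile

Because of the smoothness across $Q=0$, the profile can be reached along trajectories that start on the fixed line at $\pi K=2-\epsilon$, letting $\epsilon\to0^+$ at fixed $\xi_c$. On these trajectories the cores can be removed, and a pair has weight $\mu^2d^{-2\pi K}$.

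### 1. Upper side

The inverse correlation length is the sine-Gordon soliton mass $M=1/\xi_c$ [18]. In our normalization, the exact mass formula [14] reads

$$
\pi\mu=\frac{\Gamma(1-\epsilon/2)}{\Gamma(\epsilon/2)}\left[\frac{\sqrt\pi\,M\,\Gamma(1/\epsilon)}{2\,\Gamma(1/\epsilon-1/2)}\right]^{\epsilon}. \tag{C1}
$$

Set $\alpha=-X$. The solution of Eq. (7) with $W=0$ at $\alpha=\epsilon$ is

$$
W=\alpha^2-\epsilon^2-\tfrac12(\alpha-\epsilon)^2(\alpha+2\epsilon)+O\big(\alpha^2(\alpha-\epsilon)^2\big).
$$

Integrating $d\ln R=d\alpha/W$ gives

$$
\ln R=\frac1{2\epsilon}\ln\frac{\alpha-\epsilon}{\alpha+\epsilon}+\frac12\ln(\alpha+\epsilon)-\frac{\epsilon}{2(\alpha+\epsilon)}+C+O(\alpha). \tag{C2}
$$

As $R\to0$ we have $\alpha-\epsilon\simeq W/2\epsilon$, and Eq. (A2) gives $W\simeq4\pi^2(2-\epsilon)^2\mu^2(2R)^{2\epsilon}$. Hence

$$
-C=\frac1\epsilon\ln\frac{\pi\mu(2-\epsilon)}{\epsilon}+\ln2+\frac12\ln2\epsilon-\frac14+O(\epsilon).
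$$

By Eq. (C1), the first term is $\gamma-\frac12+\ln\big(\frac M2\sqrt{\pi/\epsilon}\big)+O(\epsilon)$. The terms in $\ln\epsilon$ cancel, leaving $-C=\ln(\sqrt{2\pi}\,e^{\gamma-3/4}M)$. Taking $\epsilon\to0$ in Eq. (C2) and using Eq. (5) gives Eq. (13). Comparison with Eq. (10) also gives

$$
\xi_c\simeq\sqrt{2\pi}\,e^{\gamma-3/4}\,\xi_*\,e^{\pi/\sqrt Q}. \tag{C3}
$$

These constants can be tested. The Heisenberg chain $J\sum_i\mathbf S_i\cdot\mathbf S_{i+1}$ at temperature $T$ realizes the case $Q=0$ on a cylinder of radius $a=J/4T$ lattice spacings. Its susceptibility is $\pi^2J\chi=1+X[\psi]/2$. The exact gap of the weakly anisotropic chain [19] gives $\xi_c\simeq\frac14e^{\pi/\sqrt Q}$. Equations (10) and (C3), with $R_\psi=ea/2$, then predict

$$
\frac1{X[\psi]}+\frac12\ln X[\psi]=\ln\Big(\sqrt{\frac\pi2}\,e^{\gamma+1/4}\,\frac JT\Big)+O(X).
$$

This is Lukyanov's result, including the constant: see Eq. (3.20) of Ref. [9], whose $J$ is half of ours.

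### 2. Inequalities

We now use smeared cores. Let $\phi$ be a Gaussian field of covariance $4\pi^2K_0(-\nabla^2)^{-1}$, plus a constant uniformly distributed in $[0,2\pi]$. A bar denotes an average over a core. The weight $\exp(2\int\zeta\cos\bar\phi)$, with $\zeta\ge0$, generates the neutral vortex gas.

For $\psi$ of zero mean, let $Y=(2\pi)^{-1}\int\nabla\phi\cdot\nabla\psi$. Its Gaussian variance is $K_0D$, and its covariance with $\phi(\mathbf n)$ is $2\pi K_0\psi(\mathbf n)$. Comparison with Eq. (3) gives $\langle Y^2\rangle=K[\psi]D$ in the interacting measure.

Following Ginibre's method [20], write two independent copies of the field as $\phi_1\pm\phi_2$. Here $\phi_1$ and $\phi_2$ are independent and identically distributed. Up to a positive factor, the covariance of $\cos tY$ and $\cos\bar\phi(\mathbf n)$ is the Gaussian average of

$$
\prod_{k=1,2}\big[\sin tY_k\,\sin\bar\phi_k(\mathbf n)\big]\;\exp\Big(4\int\zeta\cos\bar\phi_1\cos\bar\phi_2\Big).
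$$

Expanding the exponential turns this average into a sum of squares, so it is nonnegative. Its $t^2$ term shows that $\delta K[\psi]/\delta\zeta(\mathbf n)\le0$.

The inequality survives the removal of the cores. By Eq. (2), the shell is then equivalent to the unit sphere with $\zeta\propto\mu\,e^{\epsilon\sigma}$, which increases with $\sigma$. The limit $\epsilon\to0$ gives the monotonicity in $\sigma$ and Eq. (14).

For the lower bound, write the full weight as $e^{-S}$, and let $\partial$ be the derivative along $\phi\to\phi+t\psi$. Integration by parts gives

$$
\langle Y\,\partial S\rangle=\frac{D}{2\pi},\qquad
\langle(\partial S)^2\rangle=\langle\partial^2S\rangle=\frac{D}{4\pi^2K_0}+\int n_v\bar\psi^2,
$$

where $n_v=2\zeta\langle\cos\bar\phi\rangle\le2\zeta$ is the vortex density. On a sphere, the Cauchy-Schwarz inequality then yields the Debye-Hückel-type bound

$$
\frac1{K_l}\le\frac1{K_0}+\frac{4\pi^2n_vR^2}{l(l+1)} .
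$$

## Appendix D: Asymptotics of the Kosterlitz-Nelson flow

The equations of Ref. [6] are

$$
\frac{dK^{-1}}{d\ell}=4\pi^3y^2,\qquad \frac{dy}{d\ell}=(2-\pi K)\,y,
$$

integrated from $\ell=0$ to $\ln(2R/\xi)$. We take the bare parameters at their large-$R$ values, as smooth functions of $T$. Define

$$
z=\frac{2}{\pi K},\qquad w={\rm sgn}(z-1)\sqrt{8(z-1-\ln z)} .
$$

Then $Q=16\pi^2y^2-w^2$ is conserved, and

$$
\frac{dz}{d\ell}=\frac{w^2+Q}{2}. \tag{D1}
$$

As before, $Q\simeq q\tau$, and the initial value $z_0$ is below $1$ near the transition. For large $z$, Eq. (D1) gives $z\propto e^{4\ell}$, that is $K\propto R^{-4}$.

The scale at which the flow reaches $z_*$ is

$$
\Lambda=\int_{z_0}^{z_*}\frac{2\,dz}{w^2+Q}.
$$

The map $z\mapsto w$ is analytic and increasing, and $2\,dz/dw=1+a_1w+w^2r(w)$ with $r$ smooth. The first term contributes $\pi/\sqrt Q$ plus a smooth function of $Q$, and the second contributes a smooth function. The third is bounded, with $Q$-derivatives $O(Q^{-1/2})$ and $O(Q^{-3/2})$. Thus

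$$
\Lambda=\frac{\pi}{\sqrt Q}+O(1),\qquad \partial_\tau\Lambda\simeq-\frac{\pi q}{2Q^{3/2}},\qquad \partial_\tau^2\Lambda=O(Q^{-5/2}).
$$

The final value of $z$ is fixed by

$$
s\equiv\ln\frac{2R}{\xi}-\Lambda=\int_{z_*}^{z}\frac{2\,dz'}{w(z')^2+Q}.
$$

For bounded $s$, this defines a function $1/z=\Phi(s,Q)$ that is smooth up to $Q=0$. In this range $Q\simeq\pi^2/L^2$, $\partial_\tau\Lambda\simeq-qL^3/2\pi^2$ and $\partial_\tau^2\Lambda=O(L^5)$. Since $n_s/n=f(1+\tau)\Phi$, we find

$$
\partial_\tau\frac{n_s}{n}\simeq\frac{fqL^3}{2\pi^2}\,\partial_s\Phi,\qquad
\partial_\tau^2\frac{n_s}{n}=f(\partial_\tau\Lambda)^2\big[\partial_s^2\Phi+O(1/L)\big].
$$

At $Q=0$, Eq. (D1) gives $-\partial_s\Phi=4(z-1-\ln z)/z^2$. Its $z$-derivative is $4(2\ln z-z+1)/z^3$. The numerator is strictly concave, and vanishes at $z=1$ with positive slope. It therefore has exactly one zero for $z>1$, the simple zero $z_*$.

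The inflection point of the drop thus lies at $z=z_*+O(1/L)$. The slope of $\Phi$ there tends to $-2(z_*-1)/z_*^2$. This proves Eqs. (12) and (15) for these equations.

## References

[1] V. L. Berezinskii, Sov. Phys. JETP **34**, 610 (1972); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973); J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974).

[2] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[3] R. A. Carollo *et al.*, Nature **606**, 281 (2022); F. Jia *et al.*, Phys. Rev. Lett. **129**, 243402 (2022).

[4] A. Tononi and L. Salasnich, Phys. Rep. **1072**, 1 (2024); *Shell-shaped Bose-Einstein condensates: Dynamics, excitations, and thermodynamics*, arXiv:2512.13858.

[5] V. Kotsubo and G. A. Williams, Phys. Rev. B **33**, 6106 (1986); J. M. Caillol and D. Levesque, Phys. Rev. B **33**, 499 (1986).

[6] A. Tononi, A. Pelster, and L. Salasnich, Phys. Rev. Research **4**, 013122 (2022), arXiv:2104.04585.

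[7] A. M. Turner, V. Vitelli, and D. R. Nelson, Rev. Mod. Phys. **82**, 1301 (2010); M. A. Caracanhas, P. Massignan, and A. L. Fetter, Phys. Rev. A **105**, 023307 (2022).

[8] M. Hasenbusch, J. Phys. A **38**, 5869 (2005).

[9] S. Lukyanov, Nucl. Phys. B **522**, 533 (1998), arXiv:cond-mat/9712314.

[10] A. Pelissetto and E. Vicari, Phys. Rev. E **87**, 032105 (2013), arXiv:1212.2322.

[11] D. J. Amit, Y. Y. Goldschmidt, and G. Grinstein, J. Phys. A **13**, 585 (1980); J. Balog and Á. Hegedűs, arXiv:hep-th/0003258, which also gives the planar current correlator to third order.

[12] S. T. Bramwell and P. C. W. Holdsworth, Phys. Rev. B **49**, 8811 (1994).

[13] A. Denbleyker *et al.*, Phys. Rev. D **89**, 016008 (2014); S. Hong and D.-H. Kim, arXiv:1906.09036.

[14] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995); we use the normalization of S. Lukyanov and A. Zamolodchikov, arXiv:hep-th/9611238, with $\beta^2=1-\epsilon/2$.

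[15] K. Nomura, J. Phys. A **28**, 5451 (1995).

[16] W. Beckner, Proc. Natl. Acad. Sci. USA **89**, 4816 (1992).

[17] J.-M. Park and T. C. Lubensky, arXiv:cond-mat/9512107 and cond-mat/9606106.

[18] J. Balog, arXiv:hep-lat/0011078.

[19] J. des Cloizeaux and M. Gaudin, J. Math. Phys. **7**, 1384 (1966).

[20] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).
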